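# Chaotic orbits of hybrid systems at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $N$-level quantum system with Hamiltonian $H_0$, coupled through an observable $V$ to a classical harmonic oscillator. We prove that the hybrid has a complete commuting set of polynomial constants of motion if and only if $[H_0,V]=0$. If the commutator is nonzero on a common invariant two-dimensional subspace, the motion of the oscillator has positive topological entropy at every sufficiently high energy. No further condition on the parameters is needed. This settles the occurrence of chaos, for all parameter values, in the two-qubit models of Burić et al. and in the classical Rabi–Dicke model with arbitrary bias.

## 1. Introduction

An isolated quantum system with finitely many levels moves quasi-periodically, whatever its symmetries. Mean-field coupling to a classical system makes the equations nonlinear, so that irregular orbits become possible. Burić, Popović, Radonjić and Prvanović [1] integrated numerically three two-qubit systems coupled to a classical oscillator. The oscillator was periodic for their symmetric system and had a broad spectrum for the other two. They expected this distinction to be generic.

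Our purpose is to replace this observation by an exact criterion. We show that, for any number of levels, one commutator decides polynomial integrability. For a class containing all the models of [1], the same commutator decides whether chaotic orbits exist, however weak the coupling.

Related work falls into three groups. The first gives numerical and approximate evidence of chaos, for two-level atoms in a classical field [2–4] and for Ehrenfest systems [5].

The second contains the closest rigorous result known to us. Maciejewski and Szumiński [6] proved that the unbiased one-spin equations, as a system on $\mathbb C^5$, have no additional meromorphic integral. They linearize about solutions with zero Bloch vector. Their theorem does not exclude an integral on a physical energy surface, and it produces no real chaotic orbit.

The third group concerns splitting of separatrices. Melnikov's method [7] detects splitting at first order, whereas the splitting that occurs below is exponentially small [8]. In Lazutkin's approach such splitting is governed by a constant attached to a limiting complex map [9], and one must show that this constant is nonzero. Ushiki [10] showed by a Liouville-type argument that real maps extending to automorphisms of $\mathbb C^2$ have no saddle connections; see [11] for an application to entropy. We have no such extension of our return map. We therefore carry a hypothetical connection over to the limiting map and apply Ushiki's idea there.

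Section 2 recalls the hybrid theory and Section 3 introduces the models. Section 4 contains the results and their proofs, and Section 5 is a summary.

## 2. Hamiltonian description of the hybrid

We use the Hamiltonian hybrid theory of [1,12], with $\hbar$ and the oscillator's mass and frequency scaled to one. The phase space is $\mathbb R^2\times\mathbb{CP}^{N-1}$, and

$$H=\tfrac12(p^2+q^2)+\langle H_0\rangle+q\langle V\rangle ,$$

where $H_0$ and $V$ are Hermitian matrices. The equations of motion are

$$\dot q=p,\qquad \dot p=-q-\langle V\rangle,\qquad i\dot\psi=(H_0+qV)\psi. \tag{1}$$

We call the hybrid *polynomially integrable* if it has $N$ functionally independent, Poisson-commuting constants of motion that are polynomials in $q$, $p$ and expectation values. By *chaos* we mean positive topological entropy on an energy surface.

We use two published facts about smooth diffeomorphisms of compact surfaces.

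**(a)** Suppose that $P_0,\dots,P_n=P_0$ are hyperbolic periodic saddles and that each $W^u(P_k)$ crosses $W^s(P_{k+1})$ topologically, possibly with tangency. Then the entropy is positive [13].

**(b)** Positive entropy implies a transverse homoclinic orbit, and hence a horseshoe [14]. For an analytic map of a connected surface, this excludes nonconstant analytic invariant functions [15].

## 3. Quantum systems with two-level blocks

A *non-commuting block* is a two-dimensional subspace, invariant under $H_0$ and $V$, on which $[H_0,V]\ne0$.

The models of [1] have $V=c_1\sigma_z^1+c_2\sigma_z^2$, with $H_0$ one of

$$\begin{aligned}
H_s&=\omega(\sigma_z^1+\sigma_z^2)+\mu\sigma_z^1\sigma_z^2,\\
H_{ns1}&=H_s+\beta\sigma_y^1,\\
H_{ns2}&=\omega(\sigma_z^1+\sigma_z^2)+\mu\sigma_x^1\sigma_x^2 .
\end{aligned}$$

The first commutes with $V$. For the second, the eigenspaces of $\sigma_z^2$ are invariant, and they are non-commuting blocks exactly when $\beta c_1\neq0$. The third conserves the parity $\sigma_z^1\sigma_z^2$. On the two parity eigenspaces $V$ equals $(c_1\pm c_2)\,\mathrm{diag}(1,-1)$, and $H_{ns2}$ has off-diagonal element $\mu$.

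On a non-commuting block, let $\mathbf s=(s_x,s_y,z)$ be the unit Bloch vector. Rotate its axes, shift $q$ to remove the trace of $V$, and multiply $q,p$ by $\sqrt2$. Then (1) becomes

$$\dot q=p,\qquad \dot p=-q-gz,\qquad \dot{\mathbf s}=(\Delta,0,b+gq)\times\mathbf s, \tag{2}$$

with $g>0$, $\Delta\ne0$ and $b$ real. We label the energy surfaces by $A>0$:

$$\tfrac12(p^2+q^2)+(b+gq)z+\Delta s_x=\tfrac12A^2 . \tag{3}$$

This is the classical Rabi–Dicke model with bias $b$. After rescaling, it also describes the coherent states of any spin when $H_0$ and $V$ are non-commuting linear combinations of the spin components.

## 4. Analytical computations and the results

**Theorem 1.** *For every $N$, the hybrid (1) is polynomially integrable if and only if $[H_0,V]=0$. In that case all orbits are quasi-periodic, and $q(t)$ is a constant plus a sinusoid.*

**Theorem 2.** *For all $g>0$, $\Delta\ne0$ and $b\in\mathbb R$ there is $A_0$ such that the following hold on every surface (3) with $A>A_0$.*

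1. *The flow (2) has positive topological entropy and a horseshoe.*
2. *It has no nonconstant real-analytic constant of motion.*
3. *The time shift on the classical signals $q(\cdot)$ has the same positive entropy.*

*In particular, every hybrid with a non-commuting block is chaotic at all sufficiently high energies.*

Together with Section 3, these theorems classify the models of [1].

**Corollary.** *The hybrid with $H_s$ is always regular. The hybrid with $H_{ns1}$ is chaotic at all sufficiently high energies if $\beta c_1\ne0$. The same holds for $H_{ns2}$ if $\mu\ne0$ and $(c_1,c_2)\ne(0,0)$. In all remaining cases every orbit is quasi-periodic.*

Both proofs use large oscillator amplitudes, at which the quantum system undergoes fast Landau–Zener passages [16]. Throughout, $\epsilon=A^{-1/2}$.

### 4.1 Constants of motion: proof of Theorem 1

Suppose first that $[H_0,V]=0$. Then $H$ and $N-1$ populations in a common eigenbasis form the required set. Since $\langle V\rangle$ is constant, (1) is solved explicitly and the orbits are as stated.

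Now suppose that $[H_0,V]\ne0$. Write $V=\sum v_a\Pi_a$ with distinct eigenvalues $v_a$, and define the Hermitian matrices

$$D=\sum_a\Pi_aH_0\Pi_a,\qquad B_\pm=\sum_{a\ne a'}\Pi_aH_0\Pi_{a'}\int_0^\infty e^{\pm i(v_a-v_{a'})s^2/2}\,ds .$$

The Fresnel integrals are nonzero, so $[B_+,V]\ne0$.

**Lemma 1.** *Start at $q=0$, $p>0$, with state $\psi$ and energy $A^2/2$. At the next zero of $q$ the state is*

$$\psi^+=(1-i\epsilon B_-)\,e^{-i\Theta V-i\pi D}\,(1-i\epsilon B_+)\psi+o(\epsilon),$$

*where $\Theta=\int q\,dt=2A+O(1)$ depends continuously on $A$.*

*Proof.* From (1), $q=A\sin t+O(t)$ and $p=A\cos t+O(1)$ on bounded time intervals. The next zero therefore occurs at time $\pi+O(\epsilon^2)$.

On $[0,\pi/2]$, put $\vartheta(t)=\int_0^tq$ and write the propagator as $e^{-i\vartheta V-itD}U(t)$. Then $i\dot U=MU$, where

$$M=\sum_{a\ne a'}e^{i(v_a-v_{a'})\vartheta}\,e^{itD}\Pi_aH_0\Pi_{a'}e^{-itD}.$$

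Let $I(t)=\int_t^{\pi/2}M$. Since $q\ge At/C$ and $|\dot q|\le CA$, integration by parts gives $\|I(t)\|\le C\epsilon^2/t$. As $M$ is bounded, also $I=O(\epsilon)$. The first bound and the limit $\vartheta(\epsilon s)\to s^2/2$ give $I(0)=\epsilon B_++o(\epsilon)$. Integrating by parts again,

$$U(\pi/2)=1-iI(0)-\int_0^{\pi/2}IMU\,dt=1-i\epsilon B_++o(\epsilon).$$

The same calculation, run backwards from the next zero, gives the factor containing $B_-$. ∎

We now pass to leading coefficients, as in the methods of Poincaré and Ziglin. Let $G$ be a polynomial constant of motion, with

$$G|_{q=0}=p^df(\psi)+\text{lower powers of }p .$$

At the two zeros of $q$ we have $p=\pm A+O(1/A)$. Hence

$$f(\psi)=(-1)^df(\psi^+)+O(\epsilon^2). \tag{4}$$

For fixed $\psi$, the phase $\Theta$ takes all large values. By recurrence, for any real $\vartheta$ we can let $A\to\infty$ in such a way that $e^{-i\Theta V}\to e^{-i\vartheta V}$. Thus

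$$f(\psi)=(-1)^df(e^{-i\vartheta V-i\pi D}\psi)$$

for all $\vartheta$ and $\psi$. In particular $\{f,\langle V\rangle\}=0$.

Use this identity to remove the middle factor of $\psi^+$ in (4). The terms of order $\epsilon$ then give

$$\big\{f,\ \langle B_++e^{i\vartheta V+i\pi D}B_-e^{-i\vartheta V-i\pi D}\rangle\big\}=0 .$$

Averaging over $\vartheta$ removes the second matrix, so $\{f,\langle B_+\rangle\}=0$.

Suppose that $G_1,\dots,G_N$ make the hybrid polynomially integrable. Polynomials in the $G_i$ restrict to commuting functions on the section $\{q=0,\ p>0,\ H=A^2/2\}\cong\mathbb{CP}^{N-1}$. Letting $A\to\infty$ shows that their leading coefficients commute with each other.

These coefficients also commute with $\langle V\rangle$ and $\langle B_+\rangle$, whose bracket is nonzero on a dense open set. On that set their Hamiltonian vector fields span an isotropic subspace of a symplectic space of dimension $2N-4$. The family of leading coefficients therefore has maximal rank $r\le N-2$.

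The polynomials of degree at most $m$ in the $G_i$ form a space of dimension $\binom{m+N}{N}$. Restriction to $q=0$ is injective on this space, because every high-energy orbit meets $q=0$. The restrictions have degree at most $Cm$ in $p$ and in the expectation values, for some integer $C$.

In an affine chart $w\in\mathbb C^{N-1}$, choose a point of rank $r$. Through it take a real affine $r$-plane on which $r$ of the leading coefficients are local coordinates. Near that point, all leading coefficients are functions of these $r$. By analyticity, restriction to the plane is injective on their linear span.

After multiplication by $(1+|w|^2)^{Cm}$, the restricted coefficients are polynomials of degree at most $2Cm$ in $r$ variables. Each of the $O(m)$ possible degrees in $p$ thus contributes dimension $O(m^r)$. This gives $\binom{m+N}{N}=O(m^{N-1})$, a contradiction. ∎

### 4.2 The return map and its complex limit

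We turn to Theorem 2. Put $q=Q\cos\phi$ and $p=-Q\sin\phi$. Equations (2) and (3) give

$$Q=W-gz\cos\phi,\qquad \nu:=\frac{dt}{d\phi}=\frac QW,$$

$$W=\big(A^2+g^2z^2\cos^2\phi-2bz-2\Delta s_x\big)^{1/2}.$$

For large $A$, the set $\phi=0$ is a global section, with return time close to $2\pi$. Its return map $T$ is an analytic area-preserving diffeomorphism of the Bloch sphere.

**We assume that $T$ has zero entropy along a sequence $A\to\infty$, and derive a contradiction.** All limits below are taken along subsequences of this sequence. In particular, we may assume that $e^{i(gA-\pi/4)}\to e^{i\alpha}$.

Write $s_\pm=s_x\pm is_y=\sqrt{1-z^2}\,e^{\pm i\theta}$ and allow $\theta,z$ to be complex. Put

$$\rho=\epsilon e^{|\operatorname{Im}\theta|},\qquad \Omega(z)=2\pi(b-g^2z),\qquad c=\frac{\Delta}{2i}\sqrt{2\pi/g}.$$

Define the following automorphisms of $\mathbb C^2$:

$$R_s(u,z)=(e^{is\Omega(z)}u,z),\qquad K_\pm(u,z)=(u,z+ce^{\pm i\alpha}u),$$

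$$F=R_{1/4}K_-R_{1/2}K_+R_{1/4}.$$

**Lemma 2.** *There is $r>0$, independent of $\epsilon$, such that $T$ is holomorphic on $\rho<r$, $|z|<1/2$, and satisfies there*

$$T(\theta,z)=(\theta+\Omega(z),z)+O(\rho). \tag{5}$$

*The form $T^*(z\,d\theta)-z\,d\theta$ is exact. In the coordinates $(u,z)$, with $u=\epsilon s_+$, the map $T$ converges to $F$ locally uniformly for small $u\ne0$.*

*Proof.* As long as $|z|\le2$ and $|\epsilon s_\pm|\le1$, we have $W=A+O(\epsilon)$, $\nu=1+O(\epsilon^2)$ and

$$\nu(b+gq)=gA\cos\phi+\Lambda+O(\epsilon),\qquad \Lambda=b-2g^2z\cos^2\phi .$$

Set

$$U_\pm=\epsilon s_\pm e^{\mp igA\sin\phi},\qquad J_\pm(\phi)=\epsilon^{-1}\int_0^\phi e^{\pm igA\sin t}\,dt .$$

With primes denoting derivatives in the real variable $\phi\in[0,2\pi]$, the equations become

$$U_\pm'=\pm i(\Lambda+O(\epsilon))U_\pm\mp i\epsilon^2\nu\Delta zJ_\mp', \tag{6}$$

$$z'=\frac{\nu\Delta}{2i}\,(J_+'U_+-J_-'U_-). \tag{7}$$

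By van der Corput's lemma, $J_\pm$ are uniformly bounded. Since $\epsilon\le\rho$, Gronwall's inequality in (6) gives $U_\pm,U_\pm'=O(\rho)$, where $\rho$ refers to the initial point.

Replacing $\nu$ by $1$ in (7) costs $O(\epsilon\rho)$. Integration by parts then gives $z(\phi)-z(0)=O(\rho)$. For small $r$ the assumed bounds therefore persist on $[0,2\pi]$, and the solution is holomorphic in its initial data.

Apply variation of constants to (6), and integrate the last term by parts using $z'=O(\rho/\epsilon)$. This gives

$$U_\pm(\phi)=U_\pm(0)\exp\Big(\pm i\int_0^\phi\Lambda\Big)+O(\epsilon\rho). \tag{8}$$

For $\operatorname{Im}\theta\le1$ we have $|U_+(0)|\asymp\rho$, and taking logarithms gives (5). For $\operatorname{Im}\theta\ge-1$ we use $U_-$. The two determinations agree because $s_+s_-=1-z^2$.

The estimate $z(2\pi)-z(0)=O(\epsilon)$ holds on the whole real sphere. A circle of constant $z$ and its image therefore bound northern caps of equal area. This proves exactness.

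Finally, fix $u\ne0$. Then $U_-(0)=O(\epsilon^2)$, so $U_-,U_-'=O(\epsilon)$, and the contribution of $U_-$ to $z$ vanishes in the limit. By stationary phase, $J_+$ tends to a step function, uniformly away from its jumps. The jumps are $\sqrt{2\pi/g}\,e^{i\alpha}$ at $\pi/2$ and $\sqrt{2\pi/g}\,e^{-i\alpha}$ at $3\pi/2$.

Since $U_+'$ is bounded, integration by parts in (7) shows that in the limit $z$ jumps by $ce^{\pm i\alpha}U_+$ at these points and is otherwise constant. Between the jumps, (8) gives $R_{1/4}$, $R_{1/2}$ and $R_{1/4}$. ∎

### 4.3 A resonance that does not vanish

At weak coupling the range of $\Omega$ may contain only resonances of high order. We need one whose leading coefficient is nonzero, whatever the value of $\alpha$.

**Lemma 3.** *There is $z_0\in(-\frac12,\frac12)$ such that $\zeta=e^{i\Omega(z_0)}$ has finite order $n$ and no holomorphic germ $\Gamma(t)=(u(t),z(t))$ satisfies*

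$$\Gamma(0)=(0,z_0),\qquad u'(0)\ne0,\qquad F(\Gamma(t))=\Gamma(\zeta t)+O(t^{n+1}).$$

*Proof.* Put $\eta=e^{i\Omega(z_0)/2}$, which ranges over an arc as $z_0$ varies. Put also $\xi=e^{-2i\alpha}$ and $v=-i\pi g^2(z-z_0)$. After conjugation by $R_{1/4}$ and a rescaling of $u$, the map $F$ sends $(u_0,v_0)$ to $(u_2,v_2)$, where

$$v_1=v_0-u_0,\quad u_1=\eta u_0e^{v_1},\qquad v_2=v_1-\xi u_1,\quad u_2=\eta u_1e^{v_2}.$$

Suppose that $\Gamma$ exists. After rescaling $t$, write $u_0=te^{x(t)}$ and $u_1=\eta te^{y(\eta t)}$, with $x=\sum_{k\ge1}x_kt^k$ and $y=\sum_{k\ge1}y_kt^k$. Modulo $t^n$,

$$v_0=x(t)-y(t/\eta),\qquad v_1=y(\eta t)-x(t),\qquad v_2=x(\eta^2t)-y(\eta t).$$

Let $\kappa_k=\eta^k+\eta^{-k}$, and let $[t^k]$ denote a Taylor coefficient. For $0<k<n$ we obtain

$$2x_k-\kappa_ky_k=[t^{k-1}]e^x,\qquad 2y_k-\kappa_kx_k=\xi\,[t^{k-1}]e^y. \tag{9}$$

These equations determine $x_k$ and $y_k$, since $|\kappa_k|<2$. Moreover, $v_0(t)-v_0(\zeta t)=u_0+\xi u_1$ modulo $t^{n+1}$. The left side has no $t^n$ term, so

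$$[t^{n-1}]\,(e^x+\xi\eta^ne^y)=0. \tag{10}$$

We choose $\eta$ so that (10) fails.

*Case $\xi^2=1$.* Here we use the positivity familiar from the semistandard map [17]. The substitution $(\xi,\eta,y(t))\to(-\xi,-\eta,y(-t))$ preserves (9) and (10), so we may take $\xi=1$. Choose $\eta$ of odd order $n\ge3$ in the arc. By induction,

$$x_k=y_k=\frac{[t^{k-1}]e^x}{2-\kappa_k}>0\qquad(0<k<n).$$

The left side of (10) is then positive.

*Case $\xi^2\ne1$.* The ring $\mathbb Z[\xi,(1-\xi^2)^{-1}]$ is a finitely generated domain of characteristic zero. It therefore has a homomorphism to $\overline{\mathbb F}_\ell$ for every large prime $\ell$.

Put $n=\ell+1$. Extend the homomorphism to the ring obtained by adjoining the $2n$-th roots of unity, and then to the localization at its kernel. These roots have distinct images, because $\ell\nmid2n$. In the local ring, $(\ell-1)!$ is a unit, and so is $4-\kappa_k^2=(1-\zeta^k)(1-\zeta^{-k})$ for $0<k<n$.

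Reduced fractions with denominator $n$ become equidistributed as $n\to\infty$. For large $\ell$, the arc thus contains three values of $\eta$ for which $\eta^2$ has order $n$. Each satisfies $\eta^n=-1$, since $n$ is even. Suppose that (10) holds for all three.

By (9), the coefficients $x_k,y_k$ with $k\le\ell$ lie in the local ring. The only term of $[t^\ell]e^x$ with $\ell$ in its denominator is $x_1^\ell/\ell!$, and likewise for $y$. Multiplying (10) by $\ell!$ and reducing gives $x_1^\ell=\xi y_1^\ell$ in $\overline{\mathbb F}_\ell$.

With $\kappa=\kappa_1$, we have in that field

$$x_1=\frac{2+\kappa\xi}{4-\kappa^2},\qquad y_1=\frac{\kappa+2\xi}{4-\kappa^2},\qquad \kappa^\ell=\eta^\ell+\eta^{-\ell}=-\kappa .$$

Consequently

$$2(1-\xi^{\ell+1})+\kappa\,\xi(1-\xi^{\ell-1})=0 .$$

Three values of $\eta$ give at least two values of $\kappa$ in $\overline{\mathbb F}_\ell$. Hence $\xi^{\ell+1}=\xi^{\ell-1}=1$, and so $\xi^2=1$ there. This is impossible, because $1-\xi^2$ is a unit. ∎

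### 4.4 Reduction to a pendulum

Fix $z_0$ and $n$ as in Lemma 3. Then $\Omega(z_0)=2\pi j/n$ with $\gcd(j,n)=1$.

Let $\mathcal O_m$ denote holomorphic functions, $2\pi$-periodic in $\theta$, that are bounded by $C\rho^m$ on $\{\rho<r,\ |z-z_0|<r\}$. The constants are independent of $\epsilon$, and $r$ may be decreased finitely many times. Differentiation and projection on a Fourier harmonic preserve $\mathcal O_m$. The $k$-th Fourier coefficient of a bounded function is $O((\epsilon/r)^{|k|})$, so its harmonics with $|k|\ge m$ sum to an element of $\mathcal O_m$.

By Lemma 2, $T$ has a generating function $S=S_0(z^+)+S_1(\theta,z^+)$, with

$$z=z^++\partial_\theta S,\qquad \theta^+=\theta+\partial_{z^+}S .$$

Here $S_1\in\mathcal O_1$ has zero mean, and $\Omega_\epsilon:=S_0'=\Omega+O(\epsilon)$.

Suppose that $S_1\in\mathcal O_m$, and let $S_{\rm low}$ be the sum of its harmonics with $0<|k|<n$. The equation

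$$Z(\theta+\Omega_\epsilon(z),z)-Z(\theta,z)=S_{\rm low}$$

has a solution $Z\in\mathcal O_m$ that is real for real arguments, because its finitely many divisors are bounded away from zero near $z_0$. Conjugation by the time-one Hamiltonian flow of $Z$ replaces $S$ by $S-S_{\rm low}+\mathcal O_{2m}$. We absorb the new mean into $S_0$.

Finitely many such steps give $S_1\in\mathcal O_n$. One more step leaves only the harmonics $\pm n$, up to $\mathcal O_{n+1}$. Thus a real exact symplectic change of variables of the form $\mathrm{id}+\mathcal O_1$ brings $T$ to

$$\begin{aligned}
\theta^+&=\theta+\Omega_\epsilon(z)+\mathcal O_n,\\
z^+&=z+\epsilon^n\big(a_\epsilon(z)e^{in\theta}+\overline{a_\epsilon(\bar z)}\,e^{-in\theta}\big)+\mathcal O_{n+1},
\end{aligned}\tag{11}$$

with $a_\epsilon$ uniformly bounded.

Put $w=\epsilon e^{i\theta}$, so that $\rho=|w|$ for $|w|\ge\epsilon$. By Montel's theorem we may assume that the changes of variables converge for $0<|w|<r$, and that $a_\epsilon\to a$. The bounds make the singularities at $w=0$ removable. Hence $F$ is conjugate, by a local biholomorphism preserving $\{w=0\}$ and fixing $(0,z_0)$, to

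$$\hat F(w,z)=\big(we^{i\Omega(z)+O(w^n)},\ z+a(z)w^n+O(w^{n+1})\big). \tag{12}$$

If $a(z_0)$ were zero, the image of the curve $t\mapsto(t,z_0)$ would contradict Lemma 3. Therefore $a(z_0)\ne0$.

Let $z_\epsilon\to z_0$ be the real solution of $\Omega_\epsilon(z_\epsilon)=2\pi j/n$. Put

$$x=n\theta+\text{const},\qquad y=n^2\Omega_\epsilon'(z_\epsilon)(z-z_\epsilon).$$

Let $\Phi$ be the $n$-th iterate of (11), with $2\pi j$ subtracted from $\theta$. For a suitable real constant in $x$, it has the form

$$\begin{aligned}
x^+&=x+y+O(|y|^2+\rho^n),\\
y^+&=y+h^2\sin x+O\big(\rho^n(|y|+\rho)\big).
\end{aligned}\tag{13}$$

Here $h^2=2n^3|\Omega_\epsilon'(z_\epsilon)a_\epsilon(z_\epsilon)|\,\epsilon^n$. Since $a(z_0)\ne0$,

$$\rho^n\asymp h^2e^{|\operatorname{Im}x|}. \tag{14}$$

### 4.5 Zero entropy forces the separatrices to join

**Lemma 4.** *Let holomorphic maps satisfy*

$$\Phi_\delta(X,Y)=(X,Y)+\delta\,(Y,f(X))+o(\delta)$$

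*locally uniformly on $\mathbb C^2$ as $\delta\downarrow0$. Let $\chi_*$ be entire with $\chi_*\chi_*'=f$, and let $X(t)$ solve $\dot X=\chi_*(X)$ on a compact real interval containing $0$. Suppose that holomorphic functions $\chi_\delta$, with locally invariant graphs, converge to $\chi_*$ near $X(0)$. Then for small $\delta$ they continue analytically along $X(t)$, in discs of fixed radius, and converge there to $\chi_*$.*

*Proof.* By convergence of Euler's method, $\Phi_\delta^m$ approximates the flow at time $m\delta$, for either sign of $m$, uniformly near the initial point. The images of a small piece of the initial graph therefore contain graphs over discs of fixed radius about $X(m\delta)$, uniformly close to $\chi_*$. Consecutive images share an open piece, by local invariance of the initial graph. They are thus analytic continuations of one another. ∎

In the variables $(x,Y)$, with $Y=y/h$, the map (13) has this form with $\delta=h$ and $f=\sin x$. By the implicit function theorem it has a unique fixed point $P_k$ near each $(2\pi k,0)$. This is a real saddle with multipliers $1\pm h+o(h)$. The map $T$ sends $P_k$ to $P_{k+j}$, so all the $P_k$ project to one periodic orbit.

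In eigencoordinates on a small fixed complex neighbourhood of $P_k$, the nonlinear part of $\Phi$ has Lipschitz constant at most $h/10$. The graph transform therefore gives holomorphic local stable and unstable manifolds of fixed size (compare [8]). Their limits are invariant under the pendulum flow, and so are the separatrices $Y=\pm2\sin(x/2)$.

Select the manifolds that converge to $2\sin(x/2)$. They are unstable for even $k$ and stable for odd $k$. By Lemma 4, those of $P_k$ and $P_{k+1}$ both extend as real-analytic graphs beyond the midpoint $x=(2k+1)\pi$. We claim that they coincide.

By exactness, $T^*(y\,dx)-y\,dx=dG$ with $G$ periodic in $\theta$. The corresponding primitive for $\Phi$ is $\sum_{i<n}G\circ T^i$, which has the same value at every $P_k$.

Let $\mathcal C$ be the path that runs from $P_k$ along the first graph to the midpoint, then along a vertical segment $I$, and then along the second graph to $P_{k+1}$. It follows that

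$$\int_{\Phi\mathcal C}y\,dx-\int_{\mathcal C}y\,dx=0 .$$

Up to sign, this difference is the signed area enclosed by the two graphs, $I$ and $\Phi I$. Near the midpoint $\Phi$ displaces $x$ by $\pm2h+o(h)$, so $\Phi I$ lies strictly to one side of $I$. If the graphs were distinct and their difference did not change sign, analyticity would make the area nonzero.

Distinct graphs must therefore cross. The images of a crossing under powers of $T$ form a cycle as in fact (a), contrary to zero entropy. This proves the claim.

We obtain a single invariant graph $y=\chi(x)$, real on the real axis and of period $4\pi n$. It is holomorphic in a strip of fixed width, in which $\chi/h\to2\sin(x/2)$.

### 4.6 Continuation of the joined separatrix

Let $L$ be the supremum of the numbers $l\le\log h^{-2}$ for which $\chi$ extends holomorphically to $|\operatorname{Im}x|<l$ with

$$|\chi(x)|\le3he^{|\operatorname{Im}x|/2}. \tag{15}$$

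By Section 4.5, $L$ is bounded away from zero. Invariance of the graph persists under this continuation by the identity theorem.

**Lemma 5.** *The numbers $\delta=he^{L/2}$ are bounded away from zero.*

*Proof.* Otherwise we may assume that $\delta\to0$ and $e^{-L}\to d\in[0,1)$. Put $X=x-iL$ and $Y=y/\delta$. By (13) and (14), the map $\Phi$ has the form required in Lemma 4, with

$$f(X)=\tfrac i2\,(e^{-iX}-d^2e^{iX}).$$

By (15) and Montel's theorem, the rescaled graphs converge below the real $X$-axis to a function $\chi_*$. Invariance gives $\chi_*\chi_*'=f$. We claim that

$$\chi_*(X)=\pm i\,(e^{-iX/2}-d\,e^{iX/2}). \tag{16}$$

If $d>0$, this follows from $\chi/h\to2\sin(x/2)$ and the identity theorem. If $d=0$, then $\chi_*^2+e^{-iX}$ is constant on the lower half-plane. The bound $|\chi_*|\le3e^{\operatorname{Im}X/2}$ forces this constant to vanish, which again gives (16).

Consider the flow $\dot X=\chi_*(X)$ at a real point $X$. There

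$$\operatorname{Im}\dot X=\pm(1-d)\cos(X/2).$$

Where this vanishes,

$$\operatorname{Im}\ddot X=\operatorname{Im}f=-\tfrac12(1-d^2)<0 .$$

Every real point is therefore the endpoint of a short orbit arc, forward or backward, that otherwise lies in $\operatorname{Im}X<0$.

Lemma 4 continues the rescaled graphs to a disc about each real point. Finitely many discs cover a period. The continuations agree on overlaps, because they agree below the real axis. Since $|\chi_*|\le1+d<2$ on that axis, (15) holds on a strictly wider strip.

Complex conjugation gives the same extension across $\operatorname{Im}x=-L$. As $\delta\to0$, the upper limit $\log h^{-2}$ has not been reached. This contradicts the definition of $L$. ∎

### 4.7 Completion of the proof of Theorem 2

By Lemma 5, (14) and (15), the invariant graph extends over $\epsilon<|w|<r_1$ with $r_1$ fixed. On this region it satisfies $|z-z_\epsilon|\le C|w|^{n/2}$. It has period $4\pi$ in $\theta$, so it is single-valued in $\tau=\epsilon^{1/2}e^{i\theta/2}$.

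Montel's theorem and removal of the singularity at $\tau=0$ give a limiting holomorphic curve

$$\tau\mapsto(w,z)=(\tau^2,\ z_0+\gamma(\tau)),\qquad \gamma(\tau)=O(\tau^n).$$

This germ is invariant under $\hat F^n$. By (13) and (15), the induced map is $\tau\mapsto\tau(1+O(\tau^n))$. It is not the identity, because by (12) the coordinate $z$ changes by

$$n\,a(z_0)\tau^{2n}+O(\tau^{2n+1}).$$

If $\gamma$ is even we use $\tau^2$ as the parameter; otherwise $\tau$ is already injective. In both cases $F^n$ preserves an irreducible germ of a complex curve. On its normalization, $F^n$ fixes a point with derivative $1$ and is not the identity.

We now adapt Ushiki's argument [10]. Consider the set of all irreducible curve germs at points of $\mathbb C^2$, with charts given by their normalizations. This space is Hausdorff, since distinct irreducible germs at one point have representatives that meet only at that point. The component $\mathcal R$ containing our germ is thus a Riemann surface. Sending a germ to its base point defines a nonconstant holomorphic map $\mathcal R\to\mathbb C^2$.

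Since $F^n$ is an automorphism of the whole of $\mathbb C^2$, it induces an automorphism of $\mathcal R$. Lift it to the universal cover so that it fixes a point. The lift has derivative $1$ there and is not the identity. Neither the disc nor the plane has such an automorphism. By uniformization the cover is the Riemann sphere, which admits no nonconstant holomorphic map to $\mathbb C^2$.

This contradiction excludes every sequence $A\to\infty$ with zero entropy. Hence $T$, and with it the flow, has positive entropy for all large $A$. Fact (b) gives the horseshoe and the absence of analytic constants of motion.

Finally, on a given energy surface the signal $q(\cdot)$ determines the whole orbit. Indeed,

$$p=\dot q,\qquad z=-(\ddot q+q)/g,\qquad s_y=\dot z/\Delta,$$

and $s_x$ follows from (3). The map from initial states to signals is a continuous injection of a compact space into $C(\mathbb R)$, with the topology of locally uniform convergence. It therefore conjugates the flow to the time shift on its image, and the two entropies are equal. ∎

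## 5. Summary

For a finite quantum system coupled linearly to a classical harmonic oscillator, polynomial integrability is equivalent to $[H_0,V]=0$. When the system splits into blocks of dimension at most two, there are only two possibilities. Either every classical signal is a shifted sinusoid, or the classical signals have positive entropy at every sufficiently high energy. This proves the distinction observed in [1] and determines exactly the parameters for which it holds.

The results have three limitations. First, for general irreducible systems with three or more levels we prove polynomial non-integrability, but not positive entropy. Second, the proof gives no value for $A_0$ or for the entropy, so it does not certify the particular orbits plotted in [1]. Third, chaotic orbits need not be typical. By (5) and KAM theory [15], invariant circles fill most of the band $|z|<1/2$ at high energy. The reliable indicator of a non-commuting block is therefore the existence of chaotic signals, and one regular signal does not rule it out.
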